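\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{oq}[thm]{Open Question}
\numberwithin{equation}{section}

\begin{document}

\title[Large soap bubbles bounded by convex curves]{On large constant mean curvature surfaces bounded by convex planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact embedded surfaces of constant mean curvature in $\R^3$ whose boundary is a convex planar curve. We attach to the curve a function $q$, the normal derivative of the solution of an exterior Poisson problem. If $q$ is positive, the curve bounds disks of every large volume lying on one side of its plane. If $q$ is negative somewhere, all surfaces of large volume cross the plane. For ellipses the threshold is the axis ratio $1+\sqrt2$. This disproves a conjecture of Rosenberg. The proof combines the balancing formulas of Killing fields with a degree argument and Alexandrov reflection. We also answer in the negative a problem of L\'opez on the existence of constant mean curvature graphs over convex domains.
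\end{abstract}

\keywords{Constant mean curvature, convex boundary, Killing fields, balancing formula, Dirichlet problem}
\subjclass{53A10, 53C42, 35J93}

\maketitle

\section{Introduction and statement of the main results}

Let $\Pi=\{z=0\}$ be the horizontal plane of $\R^3$, whose points we write as $p=(x,z)$ with $x\in\R^2$. Let $C\subset\Pi$ be a smooth closed convex curve of positive curvature. Let $D$ be the domain bounded by $C$, and let $n$ be its outer unit normal. By an \emph{$H$-surface bounded by $C$} we mean a smooth, compact, connected, embedded surface $\Sigma$ with unit normal $N$ such that
\begin{equation}\label{cmc}
\begin{cases}
\Delta_\Sigma\, p=-2HN&\text{on }\Sigma,\\
\partial\Sigma=C,
\end{cases}
\end{equation}
where $H>0$ is a constant. Its \emph{volume} is $\frac13\left|\int_\Sigma\langle p,N\rangle\right|$. Such a surface models a soap bubble blown on the wire $C$.

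When $C$ is a circle, two familiar families solve \eqref{cmc}:
\begin{itemize}
\item the \textbf{large spherical caps}, which stay on one side of $\Pi$ however large their volume is;
\item the \textbf{small spherical caps}, which are graphs over $D$.
\end{itemize}
We are interested in what becomes of these two properties for other convex curves. We follow the list of open problems \cite{Lopez}. For recent work on immersed disks bounded by a circle see \cite{Espinar,MN}.

\subsection{Surfaces on one side of the plane}
It is a long-standing problem to decide when $\Sigma$ lies in a half-space bounded by $\Pi$, see \cite[Problem 2.2]{Lopez}. Koiso \cite{Koiso} showed that this is so if $\Sigma$ does not meet $\Pi\setminus\overline D$. Brito, Sa Earp, Meeks and Rosenberg \cite{BEMR} showed that it is so if $\Sigma$ is transverse to $\Pi$ along $C$. Both hypotheses concern the unknown surface rather than the curve.

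Ros and Rosenberg \cite{RR} described the surfaces of small mean curvature which lie in a half-space, and proved that they are disks. Their theorem does not say whether a given curve bounds a large surface of this kind. The large parametric disks of Brezis--Coron \cite{BC} and Struwe \cite{Struwe} come with no such information either. The expected behaviour is described by the following conjecture. It is recorded as open in \cite[Problem 3.7]{Lopez}, together with numerical evidence for $(3)$ due to Hoffman.

\begin{conj}[Rosenberg]\label{ros}
Assume that $C$ is not a circle. There is $V_C>0$ such that an embedded disk of constant mean curvature, with boundary $C$ and volume $V$,
\begin{enumerate}[(1)]
\item lies on one side of $\Pi$ if $V\le V_C$;
\item is tangent to $\Pi$ at the points of least curvature of $C$ if $V=V_C$;
\item has points on both sides of $\Pi$ if $V>V_C$.
\end{enumerate}
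\end{conj}

\subsection{The case of graphs}
Graphs over $D$ correspond to solutions $u\in C^2(D)\cap C^0(\overline D)$ of
\begin{equation}\label{dir}
\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=-2H\ \text{ in }D,\qquad u=0\ \text{ on }C.
\end{equation}
Let $L$ be the length of $C$. L\'opez and Montiel \cite{LM} solved \eqref{dir} when $LH<\sqrt3\,\pi$. Each of the conditions $2|D|H^2<\pi$ and $H\diam D<1$ is also sufficient, see \cite[\S4]{Lopez} and its references. None of these constants is sharp for the disk. In \cite[Problem 4.1]{Lopez} it is proposed to solve \eqref{dir} on convex domains under each of the conditions which are sharp for the disk, namely
\begin{equation}\label{three}
|D|H^2<\pi,\qquad LH<2\pi,\qquad H\diam D<2 .
\end{equation}

\subsection{Statement of the main results}
We shall see in Lemma \ref{zeta} that there is exactly one function $\zeta$ such that, for some $x_0\in\R^2$ and $c\in\R$,
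\begin{equation}\label{ext}
\begin{cases}
\Delta\zeta=2&\text{in }\R^2\setminus\overline D,\\
\zeta=0&\text{on }C,\\
\zeta=\frac12|x-x_0|^2-c+O(|x|^{-2})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
We put $q:=\partial_n\zeta$ on $C$. For a surface bounded by $C$, we call $\sigma$ the vertical component of its inner unit conormal. Thus the surface leaves $\Pi$ upwards where $\sigma>0$.

\begin{thm}\label{main}
Let $C\subset\Pi$ be a smooth closed convex curve of positive curvature.
\begin{enumerate}[i)]
\item For every large $V$ there is an embedded disk $\Sigma_V$ with boundary $C$, volume $V$ and constant mean curvature $H_V$. As $V\to\infty$ we have $VH_V^3\to\frac{4\pi}3$, and $\sigma/H_V\to q$ uniformly on $C$.
\item If $\min_Cq>0$, then for every large $V$ the disk $\Sigma_V$ lies in $\{z\ge0\}$ and is transverse to $\Pi$ along $C$.
\item If $\min_Cq<0$, there is $V_0$ such that every $H$-surface bounded by $C$ with volume larger than $V_0$, for any $H$ and of any genus, has points on both sides of $\Pi$.
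\end{enumerate}
\end{thm}

Both alternatives occur.

\begin{cor}\label{ell}
Let $C$ be an ellipse with semi-axes $a>b$.
\begin{enumerate}[i)]
\item If $a/b<1+\sqrt2$, then $C$ bounds embedded constant mean curvature disks of every large volume which lie on one side of $\Pi$. In particular Conjecture \ref{ros} is false.
\item If $a/b>1+\sqrt2$, then every $H$-surface of sufficiently large volume bounded by $C$ has points on both sides of $\Pi$.
\end{enumerate}
\end{cor}

\begin{cor}\label{thin}
If $|D|<\frac{3\pi}{128}(\diam D)^2$, then every $H$-surface of sufficiently large volume bounded by $C$ has points on both sides of $\Pi$.
\end{cor}

Our second result concerns \eqref{dir}.

\begin{thm}\label{graph}
Let $D_\eps$ be the convex domain with support function $1+\eps\cos3\theta$, $0<\eps<\frac18$. Let $H_*(\eps)$ be the supremum of the values $H$ for which \eqref{dir} is solvable on $D_\eps$. Then
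$$
H_*(\eps)=1-\tfrac43\eps^2+o(\eps^2)\qquad\text{as }\eps\to0 .
$$
Since $\diam D_\eps=2$, $L=2\pi$ and $|D_\eps|<\pi$, the three conditions \eqref{three}, even taken together, do not imply that \eqref{dir} is solvable.
\end{thm}

\begin{rem}
A few observations are in order.
\begin{itemize}
\item As far as we know, Theorem \ref{main} is the first criterion depending only on the curve which decides whether large bubbles can stay on one side of $\Pi$.
\item Part $iii)$ proves assertion $(3)$ of Conjecture \ref{ros}, for large volumes, whenever $\min q<0$. On an ellipse, $q$ first becomes negative at the points of least curvature, which are the points singled out in assertion $(2)$.
\item Theorem \ref{main} does not cover the borderline case $\min q=0$, and it makes no claim about intermediate volumes.
\end{itemize}
\end{rem}

\subsection{Strategy of the proof}
A large bubble is close to a sphere of radius $1/H$. Near $C$ it is the graph of a small function $u$ over the \emph{exterior} of $D$, with $\Delta u\approx2H$. The equation and the boundary condition leave many possible limits for $u/H$. The right one is selected by the conservation laws attached to three Killing fields. The vertical translation rules out a logarithmic term at infinity, and the rotations about horizontal axes fix the centre $x_0$.

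For existence we solve \eqref{cmc} up to an error with two parameters, and we leave the centre of the sphere free. The error vanishes when the torque along $C$ is balanced. The torque is asymptotically an invertible affine function of the centre, so a degree argument provides a zero.

For part $iii)$ we start from an arbitrary large surface in a half-space. Reflections in tilted planes and a barrier show that it is a graph near $C$. We then prove that $u/H\to\zeta$, which forces $q\ge0$.

Section \ref{pre} contains the background material, and Section \ref{proof} the proofs of Theorem \ref{main} and of its corollaries. Theorem \ref{graph} is proved in Appendix \ref{app}.

\section{Preliminaries and known results}\label{pre}

\subsection{Killing fields and balancing formulas}
Let $\Sigma$ be a compact oriented surface whose boundary is the curve $C$, run counterclockwise. Let $\nu$ be its outer conormal. Let $\mathsf H$ be its mean curvature, not necessarily constant, so that $\Delta_\Sigma p=-2\mathsf HN$. Every $C^1$ vector field $Y$ satisfies
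\begin{equation}\label{first}
\int_\Sigma\dv_\Sigma Y=\int_C\langle Y,\nu\rangle+2\int_\Sigma\mathsf H\langle Y,N\rangle .
\end{equation}
If $Y$ is a Killing field, the left-hand side vanishes, and $\int_\Sigma\langle Y,N\rangle=\int_D\langle Y,e_3\rangle$ by Stokes' theorem. For the rotations $K_i=x_ie_3-ze_i$, $i=1,2$, and any constant $H$, this gives
\begin{equation}\label{torque}
\int_C\sigma x_i-2H\int_Dx_i=2\int_\Sigma(\mathsf H-H)\langle K_i,N\rangle .
\end{equation}
If $\mathsf H\equiv H$, using also $Y=e_3$ we obtain the classical balancing formulas (see \cite{KKS,BEMR})
\begin{equation}\label{bal}
\int_C\sigma=2H|D|,\qquad\int_C\sigma\,x=2H\int_Dx .
\end{equation}

\subsection{Radial graphs}
Let $w$ be a function on a domain of the unit sphere $\Sp$, and put $J=\sqrt{1+|\nabla w|^2}$. The radial graph $\omega\mapsto o+e^{w(\omega)}\omega$ with centre $o\in\R^3$ is embedded. Its outer normal is $N=(\omega-\nabla w)/J$. Its mean curvature is given by $2\mathsf He^w=2/J-\dv(\nabla w/J)$, that is,
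\begin{equation}\label{radial}
2e^wJ(1-\mathsf H)=\Delta w+2w-\mathcal N(w),
\end{equation}
where
$$
\mathcal N(w)=J^{-2}\,\nabla^2w(\nabla w,\nabla w)+2(1+w-e^wJ).
$$

\subsection{Surfaces in a half-space}
We use three results from the literature.

\begin{thm}\label{known}
Let $\Sigma$ be an $H$-surface bounded by $C$.
\begin{enumerate}[a)]
\item {\rm(\cite{BEMR})} If $\Sigma$ is transverse to $\Pi$ along $C$, then it lies in one of the half-spaces bounded by $\Pi$.
\item {\rm(\cite{Meeks}, see also \cite{KKS})} If $\Sigma\subset\{z\ge0\}$, then $z\le2/H$ on $\Sigma$.
\item {\rm(\cite[Theorem 2]{RR})} There is $H(C)>0$ with the following property. If $\Sigma\subset\{z\ge0\}$ and $H<H(C)$, then $\Sigma$ is a disk and $\Sigma\cap(D\times[0,\infty))$ is a graph over $D$.
\end{enumerate}
\end{thm}

Let now $\Sigma\subset\{z\ge0\}$ be an $H$-surface bounded by $C$. Close it up by adding $C\times[-1,0]$ and $D\times\{-1\}$. Looking at the highest point, we see that the normal $N$ of \eqref{cmc} is the outer normal of this closed surface. At a point of $\Sigma\cap D$ we would have $N=e_3$, hence $\Delta_\Sigma z<0$ at a minimum of $z$. Therefore $\Sigma\cap D=\emptyset$, and $\Sigma\cup D$ bounds an open set $W\subset\{z>0\}$, whose measure is the volume of $\Sigma$.

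The next lemma is Alexandrov's method \cite{Alex}, applied to tilted planes.

\begin{lem}\label{refl}
For a unit vector $v$ put $m(v)=\max_{\overline D}\langle\cdot,v\rangle$.
\begin{enumerate}[a)]
\item If $v_3<0$, $p\in\Sigma$ and $\langle p,v\rangle>m(v)$, then $\langle N(p),v\rangle>0$.
\item If $p\in\overline W$, $z(p')\ge z(p)$ and $|p'-y|\le|p-y|$ for all $y\in D$, then $p'\in\overline W$.
\end{enumerate}
Moreover $\Sigma\cap\Pi=C$.
\end{lem}

\begin{proof}
Let $v_3<0$ and $t>m(v)$. Reflection in the plane $\{\langle p,v\rangle=t\}$ strictly raises the points which lie beyond it. Hence neither the cap $\Sigma\cap\{\langle p,v\rangle\ge t\}$ nor its mirror image meets $\overline D$.

As $t$ decreases from $+\infty$, the image of the open cap stays in $W$, and $\langle N,v\rangle>0$ on the cap, until the image becomes tangent to $\Sigma$ at an interior point or at a point of the plane. At such a tangency the maximum principle or Hopf's lemma shows that $\Sigma$ contains a closed surface symmetric about the plane. This is impossible, since $\Sigma$ is connected and has a boundary. So the process continues for all $t>m(v)$, which gives a).

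For b) we take $v=(p-p')/|p-p'|$ and the plane bisecting $pp'$. Then $v_3\le0$ and $t\ge m(v)$, and the cases of equality follow by approximation.

Finally, suppose $p\in\Sigma\cap(\Pi\setminus\overline D)$. By b), an open subset of $\Pi\setminus\overline D$ lies in $\overline W$, and hence in $\Sigma$. This contradicts $H>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Throughout this section we assume that $0\in D\subset\{|x|<R_0\}$.

\subsection{The auxiliary function $\zeta$}
For $\xi\in\R^2$ let $h_\xi$ be the bounded harmonic function in $\R^2\setminus\overline D$ equal to $\frac12|x-\xi|^2$ on $C$. At infinity it has an expansion, which can be differentiated,
\begin{equation}\label{exp}
h_\xi=c_\xi+\frac{\langle m_\xi,x\rangle}{|x|^2}+O(|x|^{-2}).
\end{equation}
We define
$$
\zeta_\xi=\tfrac12|x-\xi|^2-h_\xi,\qquad q_\xi=\partial_n\zeta_\xi,\qquad T(\xi)=\int_Cq_\xi\,x-2\int_Dx .
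$$

\begin{lem}\label{zeta}
We have $\int_Cq_\xi=2|D|$ and $T(\xi)=2\pi m_\xi$. The map $T:\R^2\to\R^2$ is affine and invertible. Consequently \eqref{ext} has exactly one solution, namely $\zeta=\zeta_{x_0}$ with $x_0=T^{-1}(0)$.
\end{lem}

\begin{proof}
By \eqref{exp} the flux of $h_\xi$ through $C$ is zero, which gives the first identity. Let $g=\frac12|x-\xi|^2$. Green's formula in $D$ and in its complement gives
$$
\int_C(x_i\partial_ng-g\,\partial_nx_i)=2\int_Dx_i,\qquad\int_C(x_i\partial_nh_\xi-h_\xi\,\partial_nx_i)=-2\pi(m_\xi)_i .
$$
Since $g=h_\xi$ on $C$, subtraction gives $T(\xi)=2\pi m_\xi$.

Let $\ell=\langle\xi,x\rangle$, and let $k$ be the bounded harmonic function outside $D$ equal to $\ell$ on $C$. Then $\zeta_\xi-\zeta_0=k-\ell$ is linear in $\xi$, and
$$
\langle T(\xi)-T(0),\xi\rangle=\int_C\ell\,\partial_n(k-\ell)=-\int_{\R^2\setminus D}|\nabla k|^2-|D|\,|\xi|^2 .
$$
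So $T$ is affine and invertible. The solutions of \eqref{ext} are precisely the functions $\zeta_\xi$ with $m_\xi=0$.
\end{proof}

\subsection{A linear problem on the sphere with a small hole}
We rescale so that the mean curvature is $1$ and the boundary is $\Gamma=\eps(C-\xi)$. Here $\eps>0$ is small and $|\xi-x_0|\le1$. The letters $A$ and $A'$ denote positive constants independent of $\eps$ and $\xi$, and all the error terms are uniform in $\xi$.

We look for a radial graph with centre $o=(0,0,1)$. On the lower hemisphere we use the coordinate $y=-(\omega_1,\omega_2)/\omega_3$. This is the point where the ray from $o$ with direction $\omega$ meets $\Pi$. The plane $\Pi$ is the radial graph of $w_\Pi=\frac12\log(1+|y|^2)$, and the point of the graph of $w$ with coordinate $y$ is
\begin{equation}\label{point}
\big((1-z)y,\,z\big),\qquad z=1-e^{w-w_\Pi}.
\end{equation}
Let $B=\{y\in\eps(\overline D-\xi)\}\subset\Sp$ and $\Omega=\Sp\setminus B$. A radial graph over $\overline\Omega$ is a disk, and its boundary is $\Gamma$ exactly when $w=w_\Pi$ on $\partial\Omega$. The outer normal then induces the counterclockwise orientation on $\Gamma$.

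Fix $\alpha\in(0,1)$ and put $\rho(\omega)=\eps+\operatorname{dist}(\omega,-e_3)$. Let $\|w\|_k$ be the supremum over $\omega\in\Omega$ of the $C^{k,\alpha}$ norm of $w$ on the part of $\Omega$ within distance $\rho(\omega)/10$ from $\omega$. This norm is computed after dividing lengths by $\rho(\omega)$. At these scales $\partial\Omega$ is uniformly smooth. We also set $\|g\|_*=\|\rho^2g\|_0$.

\begin{lem}\label{lin}
For small $\eps$ and every $g\in C^{0,\alpha}(\overline\Omega)$ there is a unique pair $(v,\lambda)\in C^{2,\alpha}(\overline\Omega)\times\R^2$ such that
$$
\Delta v+2v=g+\lambda_1\omega_1+\lambda_2\omega_2,\qquad v|_{\partial\Omega}=0,\qquad\int_\Omega v\,\omega_1=\int_\Omega v\,\omega_2=0 .
$$
Moreover $\|v\|_2\le A\eps^{-1/2}\|g\|_*$.
\end{lem}

\begin{proof}
Let $E$ be the space of the functions of $H^1_0(\Omega)$, extended by zero to $\Sp$, which are orthogonal to $\omega_1$ and $\omega_2$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the Dirichlet integral on $E$. A logarithmic cut-off of the constant $1$, corrected by small multiples of two fixed functions supported in the upper hemisphere, shows that $\mu_1\to0$ as $\eps\to0$.

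We claim that $\mu_2\ge2+(A|\log\eps|)^{-1}$. Let $v\in E$ have mean zero. Write $v=\beta\omega_3+v'$, where $v'$ contains only spherical harmonics of degree at least two. Then
$$
\int(|\nabla v|^2-2v^2)=\int(|\nabla v'|^2-2v'^2)\ge\tfrac47\|v'\|^2_{H^1}.
$$
On $B$ we have $v'=-\beta\omega_3$, and $|B|\ge\eps^2/A$. We use the Sobolev inequality $\|v'\|_{L^r}\le A\sqrt r\,\|v'\|_{H^1}$ with $r=|\log\eps|$, and get
$$
|\beta|\le2|B|^{-1/r}\|v'\|_{L^r}\le A'|\log\eps|^{1/2}\|v'\|_{H^1}.
$$
Hence $\int v^2\le A|\log\eps|\int(|\nabla v|^2-2v^2)$, and the claim follows from the min-max principle.

Thus $|\mu_j-2|\ge(1+\mu_j)/(A|\log\eps|)$ for all $j$. So the problem has a unique weak solution, and
$$
\|v\|_{H^1}\le A|\log\eps|\,\|g\|_{L^{8/7}},\qquad\|g\|_{L^{8/7}}\le A\eps^{-1/4}\|g\|_* .
$$
Testing the equation with two fixed functions supported in the upper hemisphere, we see that $|\lambda|$ obeys the same bound as $\|v\|_{H^1}$. So does $\|G\|_{L^{8/7}}$, where $G=\Delta v$ in $\Omega$ and $G=0$ in $B$. By Kato's inequality $\Delta|v|\ge-|G|$ on the whole of $\Sp$. Therefore
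$$
\sup|v|\le A\big(\|v\|_{L^1}+\|G\|_{L^{8/7}}\big)\le A'\eps^{-1/2}\|g\|_* .
$$
The Schauder estimates at scale $\rho$ complete the proof.
\end{proof}

\subsection{Application of the degree and proof of $i)$ and $ii)$}
The device of solving modulo the approximate kernel, and then removing the error by balancing, goes back to Kapouleas \cite{Kap}.

Let $\chi$ be a smooth function equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Let $R=R_0+|x_0|+1$. We define
$$
w_0=-\eps^2c_\xi\omega_3+\eps^2\chi(y)\Big(h_\xi\big(\xi+\tfrac y\eps\big)-c_\xi\Big)+\chi\big(\tfrac y{R\eps}\big)\Big(w_\Pi-\tfrac12|y|^2+\eps^2c_\xi(1+\omega_3)\Big).
$$
Then $w_0=w_\Pi$ on $\partial\Omega$ and $\|w_0\|_2\le A\eps^2$. The first term is annihilated by $\Delta+2$. The third term is $O(\eps^4)$ in the norm $\|\cdot\|_2$. By \eqref{exp}, the derivatives of order $j\ge0$ of the second term are $O(\eps^3\rho^{-1-j})$. This term is harmonic in $y$ for $|y|\le1$, and $\Delta=\Delta_y+O(|y|^2)\partial_y^2+O(|y|)\partial_y$. It follows that
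\begin{equation}\label{err}
\|\Delta w_0+2w_0\|_*\le A\eps^3 .
\end{equation}
If $\|w\|_2$ and $\|w'\|_2$ are $O(\eps^2)$, then $|\nabla w|$ and $|\nabla w'|$ are $O(\eps)$, because $\rho\ge\eps$. The form of $\mathcal N$ then gives
\begin{equation}\label{non}
\|\mathcal N(w)-\mathcal N(w')\|_*\le A\eps^2\|w-w'\|_2,\qquad\|\mathcal N(w)\|_*\le A\eps^4 .
\end{equation}

Let $\mathcal G:g\mapsto v$ be the operator of Lemma \ref{lin}. By \eqref{err} and \eqref{non}, the map
$$
v\longmapsto\mathcal G\big(\mathcal N(w_0+v)-\Delta w_0-2w_0\big)
$$
is a contraction of the ball $\{\|v\|_2\le\eps^2\}$ for small $\eps$. Its fixed point satisfies $\|v\|_2\le A\eps^{5/2}$. It depends continuously on $(\eps,\xi)$, as one sees by identifying nearby domains $\Omega$ through diffeomorphisms which depend smoothly on the parameters.

Let $S=S(\eps,\xi)$ be the radial graph of $w=w_0+v$. It is an embedded disk with boundary $\Gamma$. By \eqref{radial} its mean curvature satisfies
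\begin{equation}\label{mult}
2(\mathsf H-1)=-\frac{\lambda_1\omega_1+\lambda_2\omega_2}{e^wJ}
\end{equation}
for some $\lambda\in\R^2$. Its volume $\mathcal V(\eps,\xi)$ tends to $4\pi/3$ as $\eps\to0$. In the variable $x=\xi+y/\eps$ we have
\begin{equation}\label{conv}
\eps^{-2}(w_\Pi-w)\longrightarrow\zeta_\xi\qquad\text{in }C^2\text{ on bounded subsets of }\R^2\setminus D .
\end{equation}
By \eqref{point}, this gives $\sigma=\eps(q_\xi+o(1))$ along $\Gamma$. Since $\int_Cq_\xi=2|D|$, we find
$$
T_\eps(\xi):=\eps^{-3}\Big(\int_\Gamma\sigma\,y-2\int_{\eps(D-\xi)}y\Big)=T(\xi)+o(1).
$$
On the other hand $\langle K_i,N\rangle=-\omega_i+o(1)$ uniformly on $S$. Hence \eqref{torque} and \eqref{mult} give
$$
\eps^3T_\eps(\xi)=\tfrac{4\pi}3\lambda+o(1)|\lambda| .
$$
So, for small $\eps$, the surface $S$ has mean curvature $1$ whenever $T_\eps(\xi)=0$.

Given a large $V$, we put $\eps=s\,(4\pi/3V)^{1/3}$. On the set $\{|\xi-x_0|\le1,\ |s-1|\le\frac12\}$ we consider the continuous map
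$$
(\xi,s)\longmapsto\Big(T_\eps(\xi),\ s-\big(\tfrac3{4\pi}\mathcal V(\eps,\xi)\big)^{1/3}\Big).
$$
As $V\to\infty$ it converges uniformly to $(T(\xi),s-1)$. By Lemma \ref{zeta} the limit is an invertible affine map which vanishes at $(x_0,1)$. Hence for large $V$ the map has degree $\pm1$, so it has a zero, and its zeros tend to $(x_0,1)$.

At such a zero we set $\Sigma_V=\eps^{-1}S+(\xi,0)$. This disk has boundary $C$, volume $V$ and mean curvature $H_V=\eps$. It is smooth by elliptic regularity, and $\sigma/H_V\to q$. This proves $i)$.

If $\min q>0$, then $\sigma>0$ on $C$ for large $V$, and $ii)$ follows from Theorem \ref{known} a).

\subsection{Large surfaces in a half-space are graphs near $C$}
In this subsection and in the next one, $\Sigma_j\subset\{z\ge0\}$ is a sequence of $H_j$-surfaces bounded by $C$ whose volumes tend to infinity. We call $W_j$ the enclosed regions. Lemma \ref{refl} b) implies that
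\begin{equation}\label{ball}
p\in\overline W_j,\quad z(p')\ge z(p),\quad|p'|\le|p|-2R_0\quad\Longrightarrow\quad p'\in\overline W_j .
\end{equation}

\begin{lem}\label{fill}
We have $H_j\to0$. For all $M,\delta>0$ and all large $j$, the set $\{|p|<M,\ z>\delta\}$ is contained in $W_j$.
\end{lem}

\begin{proof}
Clearly $R_j=\max_{\Sigma_j}|p|\to\infty$. We apply \eqref{ball} to a farthest point $p$ and to $p'=(R_j-2R_0)e_3$. We see that $\Sigma_j$ reaches the height $R_j-2R_0$. Then $H_j\to0$ by Theorem \ref{known} b).

By \eqref{ball}, it remains to show that, for all $M$ and $\delta$ and all large $j$, the surface $\Sigma_j$ has a point with $z\le\delta$ and $|p|>M$. Suppose that this fails along a subsequence.

Let $t\in(0,\delta)$ be a regular value of $z$. The section $W_j\cap\{z=t\}$ has area $A_t\in(0,\pi M^2]$, and its boundary has length $L_t\ge\sqrt{4\pi A_t}$. Formula \eqref{first} with $Y=e_3$, on the part of $\Sigma_j$ above the level $t$, gives $\int_{\{z=t\}}|\nabla z|=2H_jA_t$. Hence
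$$
\int_{\{z=t\}}\frac1{|\nabla z|}\ge\frac{L_t^2}{2H_jA_t}\ge\frac{2\pi}{H_j}.
$$
By the coarea formula,
$$
\int_{\Sigma_j\cap\{z<\delta\}}|\nabla z|^2\le2\pi H_jM^2\delta,\qquad I_j:=\int_{\Sigma_j}(\delta-z)_+^2\ge\frac{\pi\delta^3}{4H_j}\to\infty .
$$
Now we take $Y=(\delta-z)_+^2\,(x,0)$ in \eqref{first}. Since
$$
\dv_\Sigma Y=(\delta-z)_+^2(1+N_3^2)-2(\delta-z)_+\langle(x,0),\nabla z\rangle,
$$
we get
$$
I_j\le2M(2\pi H_jM^2\delta)^{1/2}I_j^{1/2}+\delta^2R_0L+2H_jMI_j .
$$
So $I_j$ is bounded, a contradiction.
\end{proof}

\begin{lem}\label{flat}
Let $M>R_0+2$. For large $j$, the set $\Sigma_j\cap\{|x|\le M-1,\ z\le1\}$ is the graph of a smooth function $u_j\ge0$ over $\{|x|\le M-1\}\setminus D$, and $W_j$ lies above this graph. Moreover $u_j=0$ on $C$ and $\nabla u_j\to0$ uniformly.
\end{lem}

\begin{proof}
Let $S_j=\Sigma_j\cap\{|x|\le M,\ z\le1\}$. By Lemma \ref{fill} there are $\delta_j\to0$ such that $\{|x|\le M,\ \delta_j<z\le2\}\subset W_j$. In particular every vertical line through $D$ meets $\Sigma_j$ above the height $2$. By Theorem \ref{known} c), $S_j$ has no point over $D$.

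\emph{A barrier.} Let $d(x)$ be the signed distance from $C$, positive outside $D$. Let $k$ be twice the largest curvature of $C$, and let $0<\eta\le1/k$. Outside $D$ we have $\Delta d\le k/2$. Hence $\psi=\eta(1-e^{-kd})$ satisfies there
$$
\dv\frac{\nabla\psi}{\sqrt{1+|\nabla\psi|^2}}=\frac{|\nabla\psi|}{\sqrt{1+|\nabla\psi|^2}}\Big(\Delta d-\frac k{1+|\nabla\psi|^2}\Big)\le0 .
$$
Take $j$ so large that $\delta_j<\psi$ on $\{|x|=M\}$. Suppose that $z-\psi$ has a positive maximum on $S_j$, at a point $p$. Then $p\notin C$, and $S_j$ contains a neighbourhood of $p$ in $\Sigma_j$.

If $d(p)=0$, then $d|_{\Sigma_j}$ has a local minimum at $p$. So $p$ is a critical point of both $d|_{\Sigma_j}$ and $z|_{\Sigma_j}$, which is impossible. If $d(p)>0$, then near $p$ the surface is the graph of a function $u$. By maximality the vertical segment from $p$ to the height $2$ meets $\Sigma_j$ only at $p$, so $W_j$ lies above this graph. Thus $\dv(\nabla u/\sqrt{1+|\nabla u|^2})=2H_j>0$ at a maximum point of $u-\psi$, which is also impossible.

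Hence $z\le\psi\le\eta kd$ on $S_j$. Since $\eta$ is arbitrary, there are $\eta_j\to0$ such that
\begin{equation}\label{cone}
0\le z\le\eta_j\,d\qquad\text{on }S_j .
\end{equation}

\emph{Convergence of the normals.} Let $p=(x,z)\in S_j$ with $|x|\le M-1$ and $d_0=d(x)>0$. Put
$$
r=\tfrac14\min(d_0,1),\qquad v=\tfrac1{\sqrt2}(\nabla d(x),-1).
$$
For large $j$ we have $\langle p,v\rangle-m(v)=(d_0-z)/\sqrt2>r$. By Lemma \ref{refl} a), $\langle N,v\rangle>0$ on the part of $\Sigma_j$ in the ball of centre $p$ and radius $r$. So every chord of this ball parallel to $v$ meets $\Sigma_j$ at most once, and transversally.

By \eqref{cone}, the points of the ball at height larger than $2\eta_jd_0$ belong to $W_j$, while those at negative height do not. Note also that $d_0\le4Mr$. We dilate the ball by the factor $1/r$. The surface then contains a graph in the direction $v$, over a disk of fixed radius centred at $p$. The graphing function is $O(\eta_j)$-close to the affine function which represents $\Pi$, and the graph has constant mean curvature $rH_j\to0$. The interior gradient estimate and the interior regularity theory \cite[Chapter 16]{GT} upgrade this to $C^1$-closeness on a smaller disk. Hence $N(p)\to-e_3$, uniformly in $p$. By continuity the same holds on $C$.

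Every vertical segment $\{x\}\times[0,1]$ with $|x|\le M-1$ and $x\notin\overline D$ starts outside $\overline W_j$ and ends in $W_j$. It meets $\Sigma_j$ exactly once, since $N_3<0$ at each intersection. The lemma follows.
\end{proof}

\subsection{The limit profile and proof of $iii)$}
It is enough to show that the existence of the sequence $\Sigma_j$ implies $q\ge0$, because surfaces in $\{z\le0\}$ can be reflected in $\Pi$.

By Lemma \ref{flat}, the functions $f_j=u_j/H_j\ge0$ are defined on sets which exhaust $\R^2\setminus D$, and they vanish on $C$. They solve linear equations $a_j^{ik}\partial_{ik}f_j=2$, where $a_j^{ik}\to\delta^{ik}$ uniformly on bounded sets. Formulas \eqref{bal} read
\begin{equation}\label{bal2}
\int_C\frac{\partial_nf_j}{\sqrt{1+|\nabla u_j|^2}}=2|D|,\qquad\int_C\frac{x\,\partial_nf_j}{\sqrt{1+|\nabla u_j|^2}}=2\int_Dx .
\end{equation}
Lemma \ref{refl} b), applied to $p=(x,u_j(x))$ and $p'=(x',u_j(x))$, gives
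\begin{equation}\label{mon}
f_j(x')\le f_j(x)\qquad\text{whenever }|x'|\le|x|-2R_0 .
\end{equation}

Fix $x_*\notin\overline D$. By \eqref{mon} and the Harnack inequality, on every bounded set $f_j$ is at most a constant times $1+f_j(x_*)$. By the $W^{2,r}$ estimates up to the boundary \cite[Chapter 9]{GT}, the functions $f_j/(1+f_j(x_*))$ are precompact in $C^1$ on bounded subsets of $\R^2\setminus D$.

Suppose that $f_j(x_*)\to\infty$ along a subsequence. Then we obtain in the limit a positive harmonic function which vanishes on $C$. By \eqref{bal2} its flux through $C$ is zero, and this contradicts Hopf's lemma.

Hence a subsequence of $f_j$ converges in $C^1$ on bounded sets to a function $f\ge0$. It satisfies \eqref{mon} and
$$
\Delta f=2,\qquad f|_C=0,\qquad\int_C\partial_nf=2|D|,\qquad\int_Cx\,\partial_nf=2\int_Dx .
$$
The harmonic function $f-\frac12|x|^2$ has zero flux. So the mean of $f$ on a large circle $\{|x|=r\}$ is $\frac12r^2$ plus a constant. Since $f\ge0$, all its Fourier coefficients on this circle are $O(r^2)$. Therefore
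$$
f=\tfrac12|x|^2+P(x)-\langle\xi,x\rangle+O(1)
$$
for some $\xi\in\R^2$ and some homogeneous harmonic polynomial $P$ of degree two. By \eqref{mon} we have $\max_{|x|=r-2R_0}f\le\min_{|x|=r}f$. Dividing by $r^2$ and letting $r\to\infty$, we get $P=0$.

Thus $f=\zeta_\xi$, and the last of the four identities above says that $T(\xi)=0$. By Lemma \ref{zeta}, $f=\zeta$. Hence $\zeta\ge0$ and $q\ge0$. This ends the proof of Theorem \ref{main}.

\subsection{Geometric conditions on the curve}

\begin{proof}[Proof of Corollary \ref{ell}]
Let $e=\sqrt{a^2-b^2}$. We use the elliptic coordinates $x_1+ix_2=e\cosh(\mu+i\vartheta)$. Then $C=\{\mu=\mu_0\}$, where $a=e\cosh\mu_0$ and $b=e\sinh\mu_0$. Since $\frac12|x|^2=\frac14e^2(\cosh2\mu+\cos2\vartheta)$, the solution of \eqref{ext} has $x_0=0$ and is
$$
\zeta=\tfrac14e^2\Big(\cosh2\mu-\cosh2\mu_0+\big(1-\exp(2\mu_0-2\mu)\big)\cos2\vartheta\Big).
$$
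At the point $(a\cos\vartheta,b\sin\vartheta)$ we obtain
$$
q=\frac{2ab+(a^2-b^2)\cos2\vartheta}{2\sqrt{a^2\sin^2\vartheta+b^2\cos^2\vartheta}}.
$$
So $\min q$ has the sign of $2ab-a^2+b^2$, which is the sign of $1+\sqrt2-a/b$. We conclude by Theorem \ref{main}.
\end{proof}

\begin{rem}
The counterexample to Conjecture \ref{ros} does not depend on Theorem \ref{known}. If $a/b<1+\sqrt2$, then $\sinh2\mu_0>1$ and
$$
\zeta\ge\tfrac12e^2(\sinh2\mu_0-1)(\mu-\mu_0).
$$
Together with \eqref{conv} and $|w|\le A\eps^2$, this gives $w<w_\Pi$ on the part of $\Omega$ in the open lower hemisphere. By \eqref{point}, $z>0$ in the interior of $\Sigma_V$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{thin}]
We assume $q\ge0$ and prove that $|D|\ge\frac{3\pi}{128}(\diam D)^2$. Let $g=\frac12|x-x_0|^2$. Let $h$ be equal to $g$ in $D$ and to $h_{x_0}$ outside $D$. Integration by parts gives
$$
\int_{\R^2}|\nabla h|^2=\int_Cg\,q-2\int_Dg .
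$$
By Lemma \ref{zeta}, the right-hand side does not change if we add an affine function to $g$. So we may replace $x_0$ there by the centre of the smallest disk containing $D$. By Jung's theorem this disk has radius at most $\diam D/\sqrt3$. Since $q\ge0$ and $\int_Cq=2|D|$, we get
$$
\int_{\R^2}|\nabla h|^2\le\tfrac13|D|(\diam D)^2 .
$$

Now take a diameter of $\overline D$, of length $2l$, and the elliptic coordinates $(\mu,\vartheta)\in(0,\infty)\times\mathbb S^1$ on its complement. Along the diameter, $h$ equals $\frac12s^2$ plus an affine function of the abscissa $s=l\cos\vartheta$. Hence the coefficient of $\cos2\vartheta$ in the trace of $h$ on $\{\mu=0\}$ is $l^2/4$. By the conformal invariance of the Dirichlet integral,
$$
\int_{\R^2}|\nabla h|^2\ge2\pi\Big(\frac{l^2}4\Big)^2=\frac\pi{128}(\diam D)^4 .
$$
The two bounds give the claim, and the corollary follows from Theorem \ref{main} $iii)$.
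\end{proof}

We end the section with a question which our method leaves untouched.

\begin{oq}
Let $C$ be an ellipse with $a/b\le1+\sqrt2$. Does $C$ bound, for \emph{every} $V>0$, an embedded constant mean curvature disk of volume $V$ contained in $\{z\ge0\}$?
\end{oq}

\appendix

\section{On the Dirichlet problem in domains of constant width}\label{app}

Here we prove Theorem \ref{graph}. Write $D=D_\eps$ and $C=\partial D$. The domain $D$ has constant width $2$, and
$$
L=2\pi,\qquad|D|=\pi(1-4\eps^2).
$$
In polar coordinates $C=\{r=e^{\varphi_\eps(\theta)}\}$, where $\varphi_\eps=\eps\cos3\theta+O(\eps^2)$ is smooth in $(\eps,\theta)$. We construct a family of surfaces bounded by $C$ and close to the hemisphere, and then we use them as barriers.

\subsection{A family of surfaces near the hemisphere}

\begin{lem}\label{fam}
Let $I\subset\R$ be a compact interval. For small $\eps$ there is a continuous family $S_\beta$, $\beta\in I$, of embedded disks with boundary $C$ and interior in $\{z>0\}$. They have constant mean curvature
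\begin{equation}\label{Hb}
H_\beta=1+\eps^2\Big(\frac{20}9-\frac{\beta^2}2\Big)+O(\eps^3),
\end{equation}
uniformly in $\beta$. For fixed $\beta>\frac83$ and small $\eps$, the disk $S_\beta$ is a graph over $\overline D$. For fixed $\beta<\frac83$ and small $\eps$, it is not contained in $\overline D\times\R$.
\end{lem}

\begin{proof}
We use radial graphs with centre $0$ over the hemisphere $\Sp_+=\{t\ge0\}$, where $t=\omega_3$. Consider the smooth map
$$
(w,H)\longmapsto\Big(\mathsf H(w)-H,\ w|_{\{t=0\}},\ \int_{\Sp_+}w\,t\Big)
$$
from $C^{2,\alpha}(\Sp_+)\times\R$ to $C^{0,\alpha}(\Sp_+)\times C^{2,\alpha}(\mathbb S^1)\times\R$. By \eqref{radial}, the first component has differential $-\frac12(\Delta\dot w+2\dot w)-\dot H$ at $(0,1)$. The Dirichlet kernel of $\Delta+2$ on $\Sp_+$ is spanned by $t$, and $\int t\ne0$. Hence the differential of the map is an isomorphism.

The function
$$
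f=\Big(1+\frac t3\Big)\Big(\frac{1-t}{1+t}\Big)^{3/2}\cos3\theta
$$
is smooth on $\Sp_+$ and solves $\Delta f+2f=0$. On the equator $f=\cos3\theta$ and $\partial_tf=-\frac83\cos3\theta$. We apply the inverse function theorem with the data $(0,\varphi_\eps,-\eps\beta\int t^2)$. It yields disks $S_\beta$ of constant mean curvature $H_\beta$ with
$$
w=\eps(f-\beta t)+O(\eps^2)\ \text{ in }C^{2,\alpha},\qquad H_\beta=1+O(\eps^2).
$$

The vertical component of the normal is $N_3=(t-(1-t^2)\partial_tw)/J$. Along $C$ this gives
\begin{equation}\label{N3}
N_3=\eps\big(\beta+\tfrac83\cos3\theta\big)+O(\eps^2).
\end{equation}
The inner conormal is $\sqrt{1-N_3^2}\,e_3-N_3\,n$. The first formula in \eqref{bal} becomes
$$
2\pi(1-4\eps^2)H_\beta=\int_C\sqrt{1-N_3^2}=2\pi-\pi\eps^2\Big(\beta^2+\frac{32}9\Big)+O(\eps^3),
$$
which is \eqref{Hb}.

If $\beta>\frac83$, then $N_3>0$ on the whole of $S_\beta$ for small $\eps$. The vertical projection is then a local diffeomorphism which is the identity on $C$, so $S_\beta$ is a graph over $\overline D$. If $\beta<\frac83$, then $N_3<0$ at some point of $C$ by \eqref{N3}. At that point the inner conormal points out of $\overline D\times\R$.
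\end{proof}

\subsection{Proof of Theorem \ref{graph}}
Fix $0<\beta_1<\frac83<\beta_2$, let $I=[\beta_1,\beta_2]$, and let $\eps$ be small. Since $S_{\beta_2}$ is a graph, we have $H_*(\eps)\ge H_{\beta_2}$. We claim that $H_*(\eps)\le\max_IH_\beta$.

Suppose that $u$ solves \eqref{dir} with $H>\max_IH_\beta$. Then $u>0$ in $D$. Let
$$
U=\{(x,z):x\in D,\ z<u(x)\}.
$$
Since $u$ is continuous on $\overline D$ and vanishes on $C$, the part of $\partial U$ in $\{z>0\}$ is the graph of $u$ over the open set $D$. Take $s<1$ so close to $1$ that $H_\beta/s<H$ for all $\beta\in I$. The surfaces $sS_\beta$ have boundary $sC\subset U$, and their mean curvature is smaller than $H$ in absolute value. Hence neither they nor their vertical translates can touch the graph of $u$ from below at an interior point.

Sliding the graph $sS_{\beta_2}$ up from $z=-\infty$, we deduce that $sS_{\beta_2}\subset U$. We then let $\beta$ decrease from $\beta_2$ to $\beta_1$. A first contact of $sS_\beta$ with $\partial U$ would occur at an interior point, where $z>0$, and we have just excluded this. So $sS_{\beta_1}\subset U$. Letting $s\to1$ we obtain $S_{\beta_1}\subset\overline D\times\R$, which contradicts Lemma \ref{fam}. The claim is proved.

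By \eqref{Hb} we conclude that
$$
\frac{20}9-\frac{\beta_2^2}2\le\liminf_{\eps\to0}\frac{H_*(\eps)-1}{\eps^2}\le\limsup_{\eps\to0}\frac{H_*(\eps)-1}{\eps^2}\le\frac{20}9-\frac{\beta_1^2}2 .
$$
Both bounds tend to $-\frac43$ as $\beta_1,\beta_2\to\frac83$. For small $\eps$, every $H$ with $H_*(\eps)<H<1$ satisfies the three conditions \eqref{three}, and \eqref{dir} has no solution. \qed

\end{document}
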